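# Uniform Localization for Limit-Periodic Schrödinger Operators Without KAM

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Damanik and Gan that a limit-periodic Schrödinger operator in $\ell^2(\mathbb Z)$ can be uniformly localized, with the same constants for every element of its hull. The original proof rests on Pöschel's KAM theorem. We diagonalize a bidiagonal matrix by an explicit formula and conjugate it to a Schrödinger operator by one application of the ordinary inverse function theorem. The argument works over every infinite procyclic group, so the arithmetic hypothesis of the original theorem is not needed.

## Introduction

A quantum particle on the lattice $\mathbb Z$ evolves according to $\psi(t)=e^{-itH}\psi$, where $H$ is a discrete Schrödinger operator. If $H$ has pure point spectrum, the RAGE theorem says that the particle stays, with high probability, in a bounded region. The size of this region may depend strongly on the starting site. Uniform localization rules out such dependence by asking for a single exponential bound on all eigenfunctions.

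Gan's thesis [7] shows that every spectral type occurs for limit-periodic potentials. We are concerned with its main result on localization, [7, Theorem 2.38], obtained jointly with Damanik [4]. It provides potentials for which one exponential bound serves the whole spectrum and the whole hull. The separate results of [7] on continuous spectrum are not discussed here.

Section 1 states the theorem and reviews earlier work. Section 2 constructs the eigenvalues, Section 3 proves two lemmas on matrices, and Section 4 completes the proof. The only substantial result we quote is the inverse function theorem in Banach spaces.

## 1 Introduction to Uniform Localization

We use the description of limit-periodic potentials proposed by Avila [1] and adopted in [7].

**Definition 1.1.** A topological group $\Omega$ is *procyclic* if it is an inverse limit of finite cyclic groups. A translation $T\omega=\omega+\omega_0$ of $\Omega$ is *minimal* if all of its orbits are dense.

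A sampling function $f\in C(\Omega,\mathbb R)$ gives the limit-periodic Schrödinger operators
$$
(H_\omega\psi)(n)=\psi(n+1)+\psi(n-1)+f(T^n\omega)\psi(n),\qquad \omega\in\Omega. \tag{1.1}
$$
The following notion is due to del Rio, Jitomirskaya, Last and Simon [6].

**Definition 1.2.** An operator in $\ell^2(\mathbb Z)$ has *uniformly localized eigenfunctions* (ULE) if there are constants $c,r>0$ and a complete set of eigenfunctions, each of which satisfies $|u(n)|\le ce^{-r|n-m|}\|u\|_2$ for some $m\in\mathbb Z$ and all $n\in\mathbb Z$.

**Theorem 1.3** (Uniform Localization). *Let $\Omega$ be an infinite procyclic group, $T$ a minimal translation, and $r>0$. There is $f\in C(\Omega,\mathbb R)$ such that for every $\omega\in\Omega$, the operator $H_\omega$ has an orthonormal basis of eigenfunctions $\{u_{\omega,m}\}_{m\in\mathbb Z}$ with*
$$
|u_{\omega,m}(n)|\le 2e^{-r|n-m|},\qquad n,m\in\mathbb Z. \tag{1.2}
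$$
*Moreover, uniform dynamical localization holds: for all $\omega,n,m$,*
$$
\sup_{t\in\mathbb R}\left|\langle\delta_n,e^{-itH_\omega}\delta_m\rangle\right|\le 4e^{-r|n-m|}. \tag{1.3}
$$

This contains [7, Theorem 2.38], which asserts both bounds with some $\omega$-independent constants when $\Omega$ satisfies *condition* $\mathscr A$. That condition requires the maximal frequency integer set $\{n_k\}$ of $\Omega$ to obey $n_k<n_{k+1}\le n_k^p$ for a fixed $p$ and all $k$. In particular, such groups are infinite.

Limit-periodic operators with ULE were first constructed by Pöschel [12], building on work of Craig [2]. The proof in [4, 7] has three steps. It constructs a distal sequence, realizes it as a sequence of eigenvalues by Pöschel's KAM theorem, and passes to the hull by a limiting argument. Han [8] later showed in general that the constants in ULE can be taken independent of $\omega$, which addresses the last step but not the KAM step. The survey [3] also goes through Pöschel's theorem, and the diagonalization results [9, 13] for related models use infinite iteration schemes as well.

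Our proof needs no such scheme. If the particle may hop in one direction only, the eigenvalue equation has first order and is solved by a product. All small divisors occur in this product, where they are easy to estimate. Restoring self-adjointness then involves no small divisors.

The algebra behind this is borrowed from the *bidiagonal coordinates* of Leite, Saldanha and Tomei [11, Section 3], who trace the construction to Terwilliger. For finite matrices, they write down the triangular eigenvector matrix of a bidiagonal matrix, orthogonalize it, and use the fact that a symmetric Hessenberg matrix is tridiagonal. We add two observations. The construction works in a Banach algebra of infinite matrices even when the eigenvalues are not isolated. And with a suitable normalization of the factorization, the off-diagonal entries remain exactly $1$.

## 2 Sequences That Are Distal on Average

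From now on $\Omega$, $T$ and $r$ are as in Theorem 1.3. Pöschel's distality is a lower bound on each difference $|g(\omega)-g(T^j\omega)|$. We need a bound only on their geometric mean.

**Definition 2.1.** A function $g\in C(\Omega,\mathbb R)$ is *distal on average*, with constant $\gamma>0$, if
$$
\prod_{j=1}^k|g(\omega)-g(T^j\omega)|\ge\gamma^k\qquad\text{for all }\omega\in\Omega,\ k\ge1. \tag{2.1}
$$

The construction below modifies the digit expansions of [4, 12]. In place of residues we use positions within blocks, as in a Rokhlin tower. This is what removes condition $\mathscr A$.

**Lemma 2.2.** *There is $g\in C(\Omega,\mathbb R)$ that is distal on average.*

*Proof.* Let $v\ge1$. Since $\Omega$ is infinite and procyclic, it has a continuous homomorphism $\pi$ onto $\mathbb Z/N\mathbb Z$ for some $N\ge2^v$. By minimality $\pi(\omega_0)$ is a generator, so we may assume that $\pi(T\omega)=\pi(\omega)+1$.

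Cut $\{0,\dots,N-1\}$ into consecutive blocks of length $2^v$, enlarging the last block to absorb the remainder. Let $a_v(\omega)$ be the position of $\pi(\omega)$ in its block, counted from $0$. Then $a_v$ is continuous and integer valued, and $0\le a_v<2^{v+1}$. Along any orbit, its values form a concatenation of runs $0,1,\dots,b-1$ with $b\ge2^v$. Hence
$$
a_v(T^i\omega)=a_v(T^j\omega),\ i\ne j\quad\Longrightarrow\quad|i-j|\ge2^v. \tag{2.2}
$$
With $a_0=0$, this also holds for $v=0$. Put
$$
g=\sum_{v\ge1}4^{-v^2}a_v .
$$
The series converges uniformly, so $g$ is continuous.

Fix $\omega$. For $j\ge1$, let $v(j)\ge 1$ be the least $v$ with $a_v(T^j\omega)\ne a_v(\omega)$; it exists by (2.2). Write $v=v(j)$. Since $w^2-v^2\ge2w-1$ for $w>v$, we have
$$
|g(\omega)-g(T^j\omega)|\ \ge\ 4^{-v^2}-\sum_{w>v}2^{w+1}4^{-w^2}\ \ge\ 4^{-v^2}\Big(1-\sum_{w\ge2}8^{1-w}\Big)\ \ge\ 2^{-(2v^2+1)} .
$$

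Every $j$ with $v(j)=v$ satisfies $a_{v-1}(T^j\omega)=a_{v-1}(\omega)$. By (2.2), these $j$ are at distance at least $2^{v-1}$ from each other and from $0$, so at most $2^{1-v}k$ of them lie in $[1,k]$. Therefore
$$
\sum_{j=1}^k\big(2v(j)^2+1\big)\le k\sum_{v\ge1}(2v^2+1)2^{1-v}=26k,
$$
and (2.1) holds with $\gamma=2^{-26}$. □

## 3 Results on Exponentially Decaying Matrices

We work in an $\ell^1$ version of Pöschel's matrix spaces [12], set up so that all $\omega$ are treated at once. Let $\mathfrak M$ be the space of families $A=(A_\omega)_{\omega\in\Omega}$ of real $\mathbb Z\times\mathbb Z$ matrices of the form
$$
A_\omega(m+k,m)=A^{[k]}(T^m\omega),\qquad A^{[k]}\in C(\Omega,\mathbb R),
$$
for which
$$
\|A\|=\sum_{k\in\mathbb Z}e^{r|k|}\,\|A^{[k]}\|_\infty<\infty .
$$
We call $A^{[k]}$ the $k$-th diagonal of $A$. Matrix products and transposes are given by
$$
(AB)^{[k]}=\sum_{l\in\mathbb Z}\big(A^{[k-l]}\circ T^l\big)\,B^{[l]},\qquad (A^*)^{[k]}=A^{[-k]}\circ T^k. \tag{3.1}
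$$
Thus $\|AB\|\le\|A\|\|B\|$ and $\|A^*\|=\|A\|$, and $\mathfrak M$ is a real Banach algebra with unit $I$. Each $A_\omega$ is a sum of weighted shifts, so it acts on $\ell^2(\mathbb Z)$ with operator norm at most $\|A\|$.

An element $A$ is *upper triangular* if $A^{[k]}=0$ for $k>0$, and *strictly* so if also $A^{[0]}=0$. Lower triangular and diagonal elements are defined in the same way. Let $S\in\mathfrak M$ be the shift $\delta_m\mapsto\delta_{m+1}$, whose only nonzero diagonal is $S^{[1]}=1$.

The first lemma diagonalizes the operator with one-way hopping.

**Lemma 3.1.** *Let $g$ satisfy (2.1), let $\lambda>e^r/\gamma$, and let $D\in\mathfrak M$ be diagonal with $D^{[0]}=\lambda g$. Then there is $L\in\mathfrak M$ with*
$$
(D+S)L=LD,\qquad \|L-I\|\le\sum_{k\ge1}\Big(\frac{e^r}{\lambda\gamma}\Big)^k .
$$

*Proof.* Set $L^{[k]}=0$ for $k<0$, $L^{[0]}=1$, and
$$
L^{[k]}=\lambda^{-k}\prod_{j=1}^k\big(g-g\circ T^j\big)^{-1},\qquad k\ge1.
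$$
By (2.1), these functions are continuous and $\|L^{[k]}\|_\infty\le(\lambda\gamma)^{-k}$. This gives the norm bound. By (3.1), the identity $(D+S)L=LD$ says that
$$
\lambda\,(g-g\circ T^k)\,L^{[k]}=L^{[k-1]}\qquad\text{for all }k\in\mathbb Z .
$$
For $k\ge1$ this holds by definition, and for $k\le0$ both sides vanish. □

The second lemma is a variant of the $QR$ factorization. It does not involve $g$.

**Lemma 3.2.** *There is $\varepsilon>0$ such that every $L\in\mathfrak M$ with $\|L-I\|<\varepsilon$ can be written as*
$$
L=e^X\,Q\,e^Y,\qquad X,Q,Y\in\mathfrak M,
$$
*where $X$ is strictly upper triangular, $Y$ is diagonal, $Q^*Q=QQ^*=I$, and $\|Q\|\le2$.*

*Proof.* Split $A\in\mathfrak M$ into its strictly upper, diagonal and strictly lower parts, $A=A_{\rm u}+A_{\rm d}+A_{\rm l}$. Put
$$
X=A_{\rm u}+A_{\rm l}^*,\qquad K=A_{\rm l}-A_{\rm l}^*,\qquad Y=A_{\rm d}.
$$
These are bounded linear functions of $A$ whose sum is $A$. Moreover, $X$ is strictly upper triangular, $K^*=-K$, and $\|K\|\le2\|A\|$. The map
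$$
\Phi:\mathfrak M\to\mathfrak M,\qquad\Phi(A)=e^Xe^Ke^Y=I+A+O(\|A\|^2),
$$
is smooth, and its derivative at $0$ is the identity.

By the inverse function theorem [10, Chapter XIV], a $C^1$ map between Banach spaces with invertible derivative at a point is a local diffeomorphism there. So the image under $\Phi$ of $\{\|A\|<1/3\}$ contains a ball around $I$. For $\|A\|<1/3$, the factor $Q=e^K$ satisfies $Q^*=e^{-K}=Q^{-1}$ and $\|Q\|\le e^{2/3}<2$. □

## 4 Existence of Uniform Localization

*Proof of Theorem 1.3.* Take $g$ from Lemma 2.2. Take $D$ and $L$ from Lemma 3.1, with $\lambda$ so large that $\|L-I\|<\varepsilon$. Write $L=e^XQe^Y$ as in Lemma 3.2. The diagonal factor $e^Y$ commutes with $D$, so it cancels from the identity $(D+S)L=LD$. We obtain
$$
H:=e^{-X}(D+S)e^{X}=QDQ^*. \tag{4.1}
$$

The elements $X'=e^{-X}-I$ and $X''=e^X-I$ are strictly upper triangular. By (3.1) and the first expression for $H$,
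$$
H-S=e^{-X}De^X+X'S+SX''+X'SX''
$$
is upper triangular. That is, $H^{[1]}=1$ and $H^{[k]}=0$ for $k\ge2$. The second expression shows that $H=H^*$, so also $H^{[-1]}=1$ and $H^{[k]}=0$ for $k\le-2$. Hence, for every $\omega$, the matrix $H_\omega$ is the Schrödinger operator (1.1) with sampling function
$$
f=H^{[0]}\in C(\Omega,\mathbb R).
$$

Each $Q_\omega$ is unitary, and $H_\omega Q_\omega=Q_\omega D_\omega$. So the vectors $u_{\omega,m}=Q_\omega\delta_m$ form an orthonormal basis of eigenfunctions of $H_\omega$, with eigenvalues $\lambda g(T^m\omega)$.

Let $q_k=e^{r|k|}\|Q^{[k]}\|_\infty$, so that $\sum_kq_k=\|Q\|\le2$. Then
$$
|u_{\omega,m}(n)|=|Q^{[n-m]}(T^m\omega)|\le q_{n-m}\,e^{-r|n-m|},
$$
which gives (1.2). Expanding in the eigenbasis, we find for every $t$ that
$$
\left|\langle\delta_n,e^{-itH_\omega}\delta_m\rangle\right|\le\sum_{j}|u_{\omega,j}(n)|\,|u_{\omega,j}(m)|\le e^{-r|n-m|}\sum_jq_{n-j}\,q_{m-j}\le4e^{-r|n-m|}.
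$$
This is (1.3). □

**Remark 4.1.** The proof applies to any $g$ that is distal on average, and for all large $\lambda$ it produces the prescribed eigenvalues $\lambda g(T^m\omega)$. This covers the distal sequences of [4, 7] and Pöschel's one-dimensional limit-periodic example, which obey bounds of the form
$$
|g(\omega)-g(T^j\omega)|\ge c\,j^{-\tau},\qquad\omega\in\Omega,\ j\ge1,
$$
with $c,\tau>0$. To deduce (2.1) from such a bound, order the factors in (2.1) as $x_1\le\dots\le x_k$. Counting $j=0$, at least $i+1$ indices $j\in[0,k]$ satisfy $|g(\omega)-g(T^j\omega)|\le x_i$, and two of them are at most $k/i$ apart. Hence $2x_i\ge c(i/k)^\tau$, and
$$
x_1\cdots x_k\ge(c/2)^k\,(k!/k^k)^\tau\ge(ce^{-\tau}/2)^k .
$$

## 5 Open Problems

We end with two questions that our argument does not answer.

The proof uses the order of $\mathbb Z$ and the tridiagonal form of the operator, while Pöschel's theorem holds on $\mathbb Z^d$. Uniformly localized families on $\mathbb Z^d$, whose existence was proved in [5], do follow from Theorem 1.3: take the potential $f(T^{n_1}\omega_1)+\dots+f(T^{n_d}\omega_d)$ over $\Omega^d$ and multiply the eigenfunctions. However, this gives only separable potentials.

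***Problem 1.*** Can a general distal sequence on $\mathbb Z^d$, $d\ge2$, be realized at large coupling as a sequence of eigenvalues without a KAM or multiscale iteration?

As in [4, 7], our sampling functions are large, since $\lambda$ must be large for $L$ to be close to $I$.

***Problem 2.*** Can the factorization of Lemma 3.2 be carried out far enough from $I$ to give ULE for sampling functions of arbitrarily small norm?
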